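\documentclass[11pt]{article}

\usepackage[a4paper,margin=1.02in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\setlist{nosep}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\id}{\operatorname{id}}

\begin{document}
\title{\bfseries A Rounding Proof of the\\ Almost Finite--Purely Infinite Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the dichotomy of Elek and Tim\'ar: a minimal principal topologically amenable ample groupoid over a Cantor space is strongly almost finite when it has an invariant probability measure, and purely infinite when it has none. The main step rounds a fractional assignment to a clopen map, raising the load of each point by at most two. It consists of cancelling cycles in finite tiles and counting parents in the resulting forests. This replaces the three-to-two principle, augmenting paths and the theory of the type semigroup. The same argument proves the Borel tiling theorem of Elek and Tim\'ar.
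\end{abstract}

\tableofcontents

\section{Introduction}

Ample groupoids describe the orbit structure of Cantor dynamical systems, and much of their theory rests on two properties introduced by Matui. An almost finite groupoid has clopen tilings by finite sets with small boundary \cite{MatuiHomology}. In a purely infinite groupoid, each clopen set contains two disjoint copies of itself \cite{MatuiSFT}. Matui asked whether a minimal amenable ample groupoid can lack both properties. Suzuki asked whether, for such a groupoid, an invariant probability measure forces almost finiteness \cite[Remark~3.7]{Suzuki}.

Elek and Tim\'ar settled both questions for principal groupoids \cite[Theorem~1]{ET}. This paper gives a simpler proof of their theorem.

\begin{theorem}[Elek--Tim\'ar]\label{thm:main}
Let $\G$ be an ample groupoid with Cantor unit space. Assume that $\G$ is second countable, Hausdorff, minimal, principal and topologically amenable. Then $\G$ is strongly almost finite if and only if it has an invariant probability measure. In that case it is almost finite in Matui's sense. Otherwise it is purely infinite.
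\end{theorem}

The proof in \cite{ET} builds on the work of Glasner and Liu \cite{GL}, who established dynamical comparison for actions of amenable groups by way of the implication $3a\le2b\Rightarrow a\le b$ in the clopen type semigroup. Elek and Tim\'ar prove this implication for their groupoids. They solve a matching problem on the closed set of tree components of an auxiliary graph, extend the solution to a clopen set, and complete it by eliminating short augmenting paths. Comparison then follows from theorems on weak comparability and almost unperforation \cite{Melleray,ABBL}. Liu, Ma and Wu \cite{LMW} also pass through the three-to-two implication and these theorems. They obtain comparison and the purely infinite alternative without assuming principality, a generality that we do not pursue.

The proof below uses none of these steps. Its starting point is that the dichotomy does not call for an exact matching. Two extra points do no harm to a large F\o lner tile, and a two-to-one map into a small set is enough for a paradoxical decomposition. We therefore prove comparison only up to an additive error of two (Theorem~\ref{thm:comparison}). The Hahn--Banach theorem gives a fractional solution, and an elementary lemma (Lemma~\ref{lem:rounding}) rounds it. Beyond the basic properties of ample groupoids, the proof of Theorem~\ref{thm:main} needs only textbook functional analysis and measure theory.

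The argument also yields the second theorem of Elek and Tim\'ar \cite[Theorem~2]{ET}, whose terms are recalled in Section~\ref{sec:borel}.

\begin{theorem}[Elek--Tim\'ar]\label{thm:borel}
If a Borel graph of bounded degree is uniformly Borel amenable and has the F\o lner property, then it is Borel almost finite.
\end{theorem}

\subsection*{The sources of the argument}

In finite graphs, it is classical to round a fractional assignment by making its support acyclic or nearly so; see Lenstra--Shmoys--Tardos \cite{LST}. Acyclic supports are used for measurable matchings by Bowen--Kun--Sabok \cite{BKS} and Bowen--Conley--Weilacher \cite{BCW}, where a negligible set may be discarded. What we add is a way to carry out this rounding continuously and at every point: we make the support a forest in each tile of finitely many tilings, and let these forests vote. The vote is related to the comparison of half-tree masses in \cite[Section~4.2]{ET}. That comparison is made on three-regular trees. Our count allows arbitrary degrees, so no reduction to the three-to-two case is needed.

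The other ingredients are adapted from earlier work, and we prove them all. Lemma~\ref{lem:random} and its proof are essentially \cite[Proposition~1]{ET}; the sampling rule in it is known as min-wise hashing \cite{Broder}. The separation argument is a fractional form of Tarski's theorem on invariant measures. Lemma~\ref{lem:greedy}, which replaces the local optimization of packings in \cite[Section~4.4]{ET}, is a greedy exhaustion in the spirit of Connes--Feldman--Weiss \cite{CFW}. Absorbing a small remainder into F\o lner tiles is standard \cite{CJKMST,KS}, and Kerr--Szab\'o \cite{KS} showed, for free actions of amenable groups, that comparison with bounded multiplicity suffices for this purpose. The passage from almost finiteness to strong almost finiteness is a shortened form of the one in \cite[Section~4.5]{ET}.

\section{Preliminaries: graphs, transports and tilings}\label{sec:prelim}

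Until Section~\ref{sec:borel}, $\G$ is a second-countable Hausdorff principal ample groupoid whose unit space $X$ is a Cantor space.

\paragraph{Clopen graphs.}
By principality, we may write $(x,y)$ for the arrow from $x$ to $y$. The compact-open subsets of $\G$ include the set of units, and they are closed under finite unions, differences, products and inverses. Each is a finite disjoint union of compact-open bisections.

By a \emph{clopen graph} we mean a symmetric compact-open set $K\subseteq\G$ containing the units. These are the bounded-degree clopen subgraphs of \cite{ET} with a loop added at each vertex, which changes none of the boundaries defined below. Every compact subset of $\G$ lies in a clopen graph. Put $Kx=\{y:(x,y)\in K\}$ and $KU=\bigcup_{x\in U}Kx$. The numbers $|Kx|$ are bounded.

A \emph{colouring} of $K$ is a locally constant map $\chi:X\to\mathbb N$ with $\chi(x)\ne\chi(y)$ whenever $(x,y)\in K$ and $x\ne y$. Such pairs form a compact subset of $X\times X$ missing the diagonal, so any sufficiently fine finite clopen partition of $X$ gives a colouring.

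\paragraph{Transports and invariant measures.}
A \emph{transport} is a map $f:A\to X$, with $A\subseteq X$ clopen, such that $\{(a,f(a)):a\in A\}$ is a compact-open subset of $\G$. It need not be injective. The injective transports are the maps induced by compact-open bisections, and every transport is injective on the parts of some finite clopen partition of its domain. Transports can be composed, restricted to clopen sets, and glued along finite clopen partitions. The \emph{load}
\[
 N_f(z)=|f^{-1}(z)|
\]
is a finite sum of indicators of clopen sets.

A Borel measure $\mu$ on $X$ is \emph{invariant} if the domain and image of each injective transport have equal measure. Let $\M$ be the set of invariant probability measures. Splitting a transport $f:A\to X$ into injective pieces gives
\begin{equation}\label{eq:load}
 \int N_f\,d\mu=\mu(A)\qquad(\mu\in\M).
\end{equation}

\paragraph{Tilings and clopen choices.}
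A \emph{tiling} is an equivalence relation $\E$ on $X$ which is a compact-open subset of $\G$; in Matui's terminology it is an elementary subgroupoid. Its classes are called \emph{tiles}. The nonempty fibres of a transport $f:A\to X$, together with the singletons outside $A$, form a tiling. Indeed, the relation $f(x)=f(y)$ is the product of a compact-open set and its inverse.

The following observation shows that all our choices are clopen. Fix a clopen graph $L$ and finitely many locally constant functions on $X$ and on $\G$. Splitting $L$ into disjoint bisections, we find around each point a clopen set $W$ and transports $\varphi_1=\id,\varphi_2,\ldots,\varphi_k$ on $W$ such that $\varphi_1(x),\ldots,\varphi_k(x)$ lists $Lx$ without repetition for all $x\in W$. After shrinking $W$, the values of the given functions at $\varphi_i(x)$ and at $(\varphi_i(x),\varphi_j(x))$ are independent of $x\in W$. Finitely many such sets $W$ cover $X$. In particular, a rule that singles out a point of $Lx$ in terms of these values defines a transport.

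Now let $L=\E$ be a tiling, and order each tile by a colouring of $\E$. An ordered tile, with the values of the given functions on its points and pairs, has one of finitely many isomorphism types. The type of $\E x$ and the position of $x$ in it are locally constant in $x$. We may therefore perform any finite construction once for each type and copy it to all tiles of that type. The resulting subsets of $X$ are clopen, and the resulting functions on $\E$ are locally constant. We call this working \emph{tile by tile}.

For example, the \emph{base map} $c$ of $\E$, which sends each point to the first point of its tile, is a transport. Applying \eqref{eq:load} to $c|_U$ and $c|_V$, for clopen $U,V$, shows that for $\lambda\ge0$ and $\mu\in\M$,
\begin{equation}\label{eq:count}
 |U\cap T|\le\lambda|V\cap T|\ \text{ for all tiles }T
 \quad\Longrightarrow\quad \mu(U)\le\lambda\mu(V).
\end{equation}

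\paragraph{Minimality.}
The groupoid is \emph{minimal} if all its orbits are dense. Call a clopen set $B$ \emph{full} if there is a transport $X\to B$. We use two consequences of minimality for a nonempty clopen set $B$.
\begin{enumerate}[label=(M\arabic*),leftmargin=3.2em]
\item The set $B$ is full.
\item For every $k\ge1$, each $x\in X$ has a clopen neighbourhood $W$ with $k$ injective transports $W\to B$ whose images are pairwise disjoint.
\end{enumerate}
For (M2), note that the orbit of $x$ meets $B$ in infinitely many points, and take small bisections around the arrows from $x$ to $k$ of them. Then (M1) follows from the case $k=1$ by compactness and gluing.

\paragraph{Topological amenability.}
The groupoid is \emph{topologically amenable} if, for each clopen graph $K$ and $\varepsilon>0$, there is a continuous compactly supported function $p:\G\to[0,1]$ with
\[
 \sum_z p(x,z)=1\quad(x\in X),\qquad
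 \sum_z|p(x,z)-p(y,z)|<\varepsilon\quad((x,y)\in K).
\]
The sums run over the orbit of $x$. This is the usual notion \cite{ADR}, in the form used in \cite[Section~2]{ET}.

\paragraph{Almost finiteness and pure infiniteness.}
For a clopen graph $K$, a nonempty finite subset $T$ of an orbit and a tiling $\E$, put
\[
 \partial_KT=\{x\in T:Kx\not\subseteq T\},\qquad
 D_K(\E)=\{x\in X:Kx\not\subseteq\E x\}.
\]
The set $D_K(\E)$ is the union of the boundaries of the tiles. It is clopen, being the set of sources of $K\setminus\E$. We say that $T$ is \emph{$\tau$-F\o lner for $K$} if $|\partial_KT|<\tau|T|$.

The groupoid is \emph{almost finite} if, for all $K$ and $\tau>0$, some tiling has only tiles that are $\tau$-F\o lner for $K$. Matui's definition uses $|KT\setminus T|$ in place of $|\partial_KT|$. The two definitions agree, since each of these numbers is at most $\max_x|Kx|$ times the other. The groupoid is \emph{strongly almost finite} if, for all $K$ and $\tau,\eta>0$, there are tilings $\E_1,\ldots,\E_m$ whose tiles are all $\tau$-F\o lner for $K$, such that each point lies in $D_K(\E_i)$ for fewer than $\eta m$ indices $i$. Finally, it is \emph{purely infinite} if each nonempty clopen set $A$ admits two injective transports $A\to A$ with disjoint images.

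\section{Comparison with an additive error}\label{sec:comparison}

In this section and the next two, $\G$ is topologically amenable. Both alternatives of the dichotomy will come from one statement.

\begin{theorem}[Comparison up to two]\label{thm:comparison}
Let $A,B\subseteq X$ be clopen, with $B$ full, and let $h:B\to(0,\infty)$ be locally constant. Suppose that
\begin{equation}\label{eq:hypothesis}
 \mu(A)<\int_Bh\,d\mu\qquad\text{for all }\mu\in\M.
\end{equation}
Then there is a transport $f:A\to B$ with $N_f<h+2$ on $B$.
\end{theorem}

The set $\M$ is allowed to be empty. Amenability enters only through the first lemma.

\subsection{Random tilings after Elek and Tim\'ar}

\begin{lemma}[Random tilings]\label{lem:random}
For each clopen graph $K$ and $\beta>0$, there are tilings $\E_1,\ldots,\E_m$ such that each point lies in $D_K(\E_i)$ for fewer than $\beta m$ indices $i$.
\end{lemma}

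\begin{proof}
Let $d=\max_x|Kx|$, and take $p$ from the definition of amenability for $K$ and some $\varepsilon<\beta/d$. Choose a clopen graph $L$ containing the support of $p$, and let $\ell=\max_x|Lx|$. Given $n\ge1$, compactness of $L$ provides a locally constant function $q:\G\to\{0,\ldots,n\}$ which vanishes off $L$ and satisfies $|q-np|\le1$. Put
\[
 Q_x=\{(z,k):z\in Lx,\ k\in\mathbb N,\ 1\le k\le q(x,z)\}.
\]
Then $|Q_x|\ge n-\ell$, and $|Q_x\mathbin\triangle Q_y|\le n\varepsilon+2\ell$ for $(x,y)\in K$. Fix $n>\ell$ so large that $(n\varepsilon+2\ell)/(n-\ell)<\beta/d$.

Let $\chi$ be a colouring of the clopen graph $LKL$, and label each pair $(z,k)$ by $(\chi(z),k)$. For $(x,y)\in K$, the elements of $Q_x\cup Q_y$ have distinct labels. Order the finite set of labels uniformly at random, and let $f(x)$ be the first coordinate of the element of $Q_x$ with least label. For each order, $f:X\to X$ is a transport, so its fibres form a tiling $\E$.

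If $(x,y)\in K$, then $f(x)=f(y)$ unless the least element of $Q_x\cup Q_y$ lies in $Q_x\mathbin\triangle Q_y$. This event has probability $|Q_x\mathbin\triangle Q_y|/|Q_x\cup Q_y|<\beta/d$. Hence $x\in D_K(\E)$ with probability less than $\beta$. Take one tiling for each order.
\end{proof}

\subsection{The rounding lemma}

\begin{lemma}[Rounding]\label{lem:rounding}
Let $f_1,\ldots,f_n:A\to B$ be transports between clopen sets, and let $g=\sum_j\lambda_jN_{f_j}$ be a convex combination of their loads. Then there is a transport $f:A\to B$ with $N_f\le g+2$.
\end{lemma}

\begin{proof}
Let $w(a,b)$ be the sum of the $\lambda_j$ for which $f_j(a)=b$, and let $w$ be zero on arrows not leading from $A$ to $B$. Then $w$ is nonnegative and locally constant, it vanishes off some clopen graph $K$, and
\begin{equation}\label{eq:marginals}
 \sum_bw(a,b)=1\quad(a\in A),\qquad \sum_aw(a,b)=g(b)\quad(b\in B).
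\end{equation}
Its \emph{support graph} is the bipartite graph on the formal disjoint union $A\sqcup B$ in which $a$ and $b$ are adjacent when $w(a,b)>0$. The \emph{part in a tile} $T$ is the finite subgraph induced on $(A\cap T)\sqcup(B\cap T)$. Take $\E_1,\ldots,\E_m$ from Lemma~\ref{lem:random} for $K$ and $\beta=1/3$.

\smallskip
\emph{Cancelling cycles.}
Suppose that the part in a tile contains a cycle. The cycle has even length, so we can alternately raise and lower the weights of its edges by a common amount, until one of them becomes zero. This preserves \eqref{eq:marginals}, deletes an edge and creates none. After finitely many repetitions, the part in that tile is a forest.

Do this tile by tile for $\E_1$, then for $\E_2$, and so on up to $\E_m$. The resulting function, still denoted by $w$, is nonnegative and locally constant and satisfies \eqref{eq:marginals}. Since no edge is ever created, the part of its support graph in \emph{every} tile of \emph{every} $\E_i$ is a forest.

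\smallskip
\emph{Voting.}
For each $i$, choose tile by tile a root in each tree of the forests belonging to $\E_i$. For $a\in A$ and $b\in B$, let $v(a,b)$ be the number of indices $i$ for which $a$ is the parent of $b$. The function $v$ is locally constant. As $b$ has at most one parent for each $i$,
\begin{equation}\label{eq:votes}
 \sum_av(a,b)\le m\qquad(b\in B).
\end{equation}

Let $a\in A$ have degree $k$ in the support graph; by \eqref{eq:marginals}, $k\ge1$. If $k=1$, let $f(a)$ be its neighbour. Then $w(a,f(a))=1$, so at most $g(b)$ points of degree one are sent to a given $b$.

Suppose that $k\ge2$. For more than $2m/3$ indices $i$ we have $Ka\subseteq\E_ia$. For each such $i$, all $k$ neighbours of $a$ lie in its tile, and at least $k-1\ge k/2$ of them are its children. Thus
\[
 \sum_bv(a,b)>\frac{2m}3\cdot\frac k2=\frac{km}3,
\]
and some neighbour $b$ satisfies $v(a,b)>m/3$. Let $f(a)$ be the neighbour with this property that comes first in a fixed colouring of $KK$. By \eqref{eq:votes}, at most two points of degree at least two are sent to a given $b$.

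Hence $N_f\le g+2$. The point $f(a)\in Ka$ was selected from locally constant data, so $f$ is a transport.
\end{proof}

\subsection{Completion of the comparison}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
Let $\mathcal C\subseteq C(B,\mathbb R)$ be the convex hull of the loads of all transports $A\to B$. It is nonempty because $B$ is full. By Lemma~\ref{lem:rounding}, it suffices to show that $\mathcal C$ meets the open convex set $\mathcal O=\{g:\sup_B(g-h)<0\}$.

Suppose not. The Hahn--Banach theorem gives a nonzero continuous linear functional $\nu$ with $\sup_{\mathcal O}\nu\le\inf_{\mathcal C}\nu$. The set $\mathcal O$ is stable under subtracting nonnegative functions, and $\nu$ is bounded above on it. So $\nu$ is positive, and we may assume $\nu(1)=1$. Since $h$ lies in the closure of $\mathcal O$,
\begin{equation}\label{eq:separation}
 0<\nu(h)\le\nu(N_f)\qquad\text{for every transport }f:A\to B.
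\end{equation}

For clopen $U\subseteq X$, define
\[
 \rho(U)=\inf\{\nu(N_f):f:U\to B\text{ is a transport}\}.
\]
This number is finite because $B$ is full. The function $\rho$ is additive, since a transport on a disjoint union $U\sqcup V$ is an arbitrary pair of transports on $U$ and $V$, and their loads add. It is invariant, since precomposition with a bijective transport does not change the load. By compactness, $\rho$ is a premeasure on the clopen algebra, so it extends to a finite invariant Borel measure.

For clopen $U\subseteq B$, the inclusion map shows that $\rho(U)\le\nu(\mathbf 1_U)$. Together with \eqref{eq:separation}, this gives
\[
 \int_Bh\,d\rho\le\nu(h)\le\rho(A),\qquad \rho(A)>0.
\]
Thus $\rho/\rho(X)$ belongs to $\M$ and violates \eqref{eq:hypothesis}.
\end{proof}

\section{The case with a measure: strong almost finiteness}\label{sec:finite}

\begin{theorem}\label{thm:finite}
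Suppose that $\G$ is minimal. Then $\G$ is strongly almost finite if and only if $\M\ne\varnothing$.
\end{theorem}

We first find one tiling whose boundary is small for all invariant measures. Theorem~\ref{thm:comparison} then distributes the points of its bad tiles among the good ones.

\subsection{A tiling with small boundary in measure}

\begin{lemma}[Greedy exhaustion]\label{lem:greedy}
For each clopen graph $K$ and $\delta>0$, there is a tiling $\E$ with $\mu(D_K(\E))<\delta$ for all $\mu\in\M$.
\end{lemma}

\begin{proof}
Write $K$ as a union of $d$ compact-open bisections, and put $s=\delta/(2d)$. Take $\E_1,\ldots,\E_m$ from Lemma~\ref{lem:random} with $\beta=s^2$, and let $D_i=D_K(\E_i)$.

Start with $R_0=X$. At step $i=1,\ldots,m$, consider the nonempty sets $P=T\cap R_{i-1}$, where $T$ is a tile of $\E_i$. \emph{Accept} $P$ if $|P\cap D_i|\le s|P|$. Let $Z_i$ be the union of the sets accepted at this step, and put $R_i=R_{i-1}\setminus Z_i$. These sets are defined tile by tile, so they are clopen. The accepted sets and the singletons of $R_m$ form a tiling $\E$, namely the union of the units and the restrictions $\E_i|_{Z_i}$.

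Fix $\mu\in\M$. By \eqref{eq:count},
\[
 \mu(Z_i\cap D_i)\le s\mu(Z_i),\qquad \mu(R_i)\le\mu(D_i)/s.
\]
The average of the numbers $\mu(D_i)$ is less than $s^2$. Hence $\mu(R_m)\le\mu(R_i)<s$ for some $i$. As the $Z_i$ are disjoint, the set
\[
 S=R_m\cup\bigcup_{i=1}^m(Z_i\cap D_i)
\]
has measure less than $2s$.

Every edge $(x,y)\in K$ between different tiles of $\E$ has an endpoint in $S$. To see this, we may assume that $x\in Z_i$ and $y\in Z_j$ with $i\le j$. Then $y\in R_{i-1}$, but $y$ is not in the accepted set $\E_ix\cap R_{i-1}$. So $y\notin\E_ix$, and $x\in Z_i\cap D_i$. It follows that $D_K(\E)\subseteq KS$, and $\mu(KS)\le d\mu(S)<\delta$.
\end{proof}

\subsection{Absorbing the bad tiles}

\begin{proposition}[Almost finiteness]\label{prop:af}
If $\G$ is minimal and $\M\ne\varnothing$, then $\G$ is almost finite.
\end{proposition}

\begin{proof}
Fix $K$ and $\tau>0$, and let $0<t<\min\{1/2,\tau/5\}$. Enlarging $K$ only enlarges boundaries. By (M2) and compactness, we may therefore assume that $|Kx|>1/t$ for all $x$. A set that is $t$-F\o lner for $K$ contains some $Kx$, so it has more than $1/t$ points.

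Take $\E$ from Lemma~\ref{lem:greedy} with $\delta=t^2$, and let $c$ be its base map. Let $Y$ be the union of its $t$-F\o lner tiles, and put $A=X\setminus Y$ and $B=c(Y)$. These sets are clopen. By \eqref{eq:count},
\begin{equation}\label{eq:good}
 \mu(A)\le\mu(D_K(\E))/t<t,\qquad \mu(Y)>1/2\qquad(\mu\in\M).
\end{equation}
Since $\M\ne\varnothing$, the set $Y$ is nonempty, and so it is full by (M1). Composing with $c$ shows that $B$ is full. The function $h=2tN_c$ is positive on $B$, and by \eqref{eq:load},
\[
 \int_Bh\,d\mu=2t\mu(Y)>t>\mu(A)\qquad(\mu\in\M).
\]
Theorem~\ref{thm:comparison} gives a transport $f:A\to B$ with $N_f<2tN_c+2$ on $B$.

Glue $c|_Y$ and $f$ to a transport $X\to B$. Its fibres form a tiling. The fibre over $b$ is $T'=T\cup f^{-1}(b)$, where $T=c^{-1}(b)$ is $t$-F\o lner. Since $\partial_KT'\subseteq\partial_KT\cup f^{-1}(b)$ and $t|T|>1$,
\[
 |\partial_KT'|<t|T|+2t|T|+2<5t|T|<\tau|T'|.\qedhere
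\]
\end{proof}

\subsection{Strong almost finiteness and the converse}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Assume that $\M\ne\varnothing$, and fix $K$ and $\tau,\eta>0$. By Proposition~\ref{prop:af}, there is a tiling $\E$ whose tiles are $\tau$-F\o lner for $K$. Let $c$ be its base map. The clopen graph $H=\E K\E$ contains $(c(x),c(y))$ for all $(x,y)\in K$. Lemma~\ref{lem:random}, applied to $H$ and $\eta$, gives tilings $\F_1,\ldots,\F_m$, with base maps $c_1,\ldots,c_m$.

Let $\E_i$ be the tiling by the fibres of $c_i\circ c$. Its tiles are disjoint unions of tiles of $\E$, so they are $\tau$-F\o lner for $K$. If $x\in D_K(\E_i)$, then $c(x)\in D_H(\F_i)$, and for a given $x$ this holds for fewer than $\eta m$ indices. So $\G$ is strongly almost finite.

Conversely, assume that $\G$ is strongly almost finite. Exhaust $\G$ by clopen graphs $K_1\subseteq K_2\subseteq\cdots$, and choose a set $T_n$ that is $(1/n)$-F\o lner for $K_n$. Let $\mu_n$ be the uniform probability measure on $T_n$, and let $\mu$ be a weak-star cluster point of $(\mu_n)$. The arrows of a bijective transport $\varphi:U\to V$ lie in $K_n$ for all large $n$. Then $\varphi$ maps $(U\cap T_n)\setminus\partial_{K_n}T_n$ into $V\cap T_n$, so $\mu_n(U)\le\mu_n(V)+1/n$. Hence $\mu(U)\le\mu(V)$. The same applies to $\varphi^{-1}$, and therefore $\mu\in\M$.
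\end{proof}

\section{The case without a measure: pure infiniteness}\label{sec:pure}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In view of Theorem~\ref{thm:finite} and Proposition~\ref{prop:af}, it remains to treat the case $\M=\varnothing$. Let $A$ be a nonempty clopen set. By (M2), there are a nonempty clopen set $W$ and injective transports $\varphi_1,\ldots,\varphi_4:W\to A$ with disjoint images. The set $W$ is full by (M1), and \eqref{eq:hypothesis} is vacuous. Theorem~\ref{thm:comparison}, with $h=1$, gives a transport $f:A\to W$ whose fibres have at most two points.

Working tile by tile, put the first point of each nonempty fibre in $A_1$ and the second, if there is one, in $A_2$. Then $A=A_1\sqcup A_2$ is a clopen partition, and $f$ is injective on each part. Define
\[
 \psi(a)=\varphi_j(f(a)),\qquad \psi'(a)=\varphi_{j+2}(f(a))\qquad(a\in A_j,\ j=1,2).
\]
These are injective transports $A\to A$ with disjoint images, so $\G$ is purely infinite.
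\end{proof}

\section{The Borel case}\label{sec:borel}

Let $G$ be a Borel graph of bounded degree on a standard Borel space $X$. It is \emph{uniformly Borel amenable} if, for each $\varepsilon>0$, there are a radius $r$ and a Borel family of probability vectors $p(x,\cdot)$, supported in the $r$-ball about $x$, such that the vectors at adjacent points have $\ell^1$-distance less than $\varepsilon$. It has the \emph{F\o lner property} if, for each $\delta>0$, there is an $r$ such that all $r$-balls contain a $\delta$-F\o lner set. It is \emph{Borel almost finite} if, for each $\tau>0$, there is a Borel equivalence relation on $X$ whose classes are $\tau$-F\o lner sets of uniformly bounded diameter. Here distances and boundaries refer to $G$.

Let $\G$ be the connectedness relation of $G$. We read the earlier sections with the following dictionary.
\begin{center}
\begin{tabular}{ll}
clopen subset of $X$ & Borel subset of $X$\\
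compact-open subset of $\G$ & Borel set of pairs at bounded distance\\
locally constant function & Borel function with finitely many values\\
$C(B,\mathbb R)$ & bounded Borel functions on $B$, with the supremum norm\\
measure & finitely additive measure on the Borel sets
\end{tabular}
\end{center}
Colourings exist because a Borel graph of degree at most $d$ has a proper Borel colouring with $d+1$ colours \cite{KST}. If $\chi$ is a colouring of $LL$, then the values of $(\chi(x),\chi(y))$ split $L$ into finitely many Borel bisections. Listing each $Lx$ by colour justifies the choices described in Section~\ref{sec:prelim}. Formulas \eqref{eq:load} and \eqref{eq:count} use only finite additivity.

Uniform Borel amenability gives the amenability condition of Section~\ref{sec:prelim}, with $p$ Borel and of bounded range in distance, by the triangle inequality along paths. Lemmas~\ref{lem:random}--\ref{lem:greedy} and Theorem~\ref{thm:comparison} then hold with the same proofs. In Lemma~\ref{lem:random} one takes $q=\lfloor np\rfloor$, and in Theorem~\ref{thm:comparison} the additive function $\rho$ needs no extension.

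\begin{proof}[Proof of Theorem~\ref{thm:borel}]
We follow the proof of Proposition~\ref{prop:af}, with the same $t$. Minimality and the condition $\M\ne\varnothing$ were used there for only two purposes: to arrange that $|Kx|>1/t$, and to show that $Y$ is full.

For the first, make each component with at most $1/t$ vertices a tile, and remove these components. On the remaining space, let $K$ consist of the pairs at distance at most $\lceil1/t\rceil$. Then $K$ contains the edges of $G$, and $|Kx|>1/t$ for all $x$.

For the second, it suffices to show that the distance to $Y$ is bounded, since a colouring then selects a nearby point of $Y$. If it is not bounded, the F\o lner property gives sets $T_n$, disjoint from $Y$, that are $(1/n)$-F\o lner for $G$. For Borel $U$, let $\mu(U)$ be the limit of $|U\cap T_n|/|T_n|$ along a fixed free ultrafilter. A transport that moves points by at most $r$ can move out of $T_n$ only points within distance $r$ of its boundary. As the degree is bounded, the proportion of such points in $T_n$ tends to zero. So $\mu\in\M$ and $\mu(Y)=0$, contrary to \eqref{eq:good}.

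The rest of the proof of Proposition~\ref{prop:af} now gives a Borel partition into $\tau$-F\o lner sets of uniformly bounded diameter.
\end{proof}

\end{document}
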